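\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}

\begin{document}

\title[A short proof of the mean field optimality condition]{A short proof of the mean field first order optimality condition under low regularity of controls}
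\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the first order optimality condition of Almi, Durastanti and Solombrino for mean field optimal controls with no prescribed spatial regularity. The finite particle Pontryagin system is written as a closed ODE with continuous right-hand side, and an exchange of two agents shows that the limit control does not depend on the costate. No $\Gamma$-convergence, semicontinuity or disintegration theorem is needed. The proof also shows that, at positive times, the limit control is continuous on the support of the population.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

The Pontryagin Maximum Principle (PMP) describes an optimal control through a forward-backward system for state and costate, together with the maximization of a Hamiltonian at almost every time. For large populations of interacting agents, its mean field versions replace the forward-backward system by an evolution of probability measures on the phase space; see, among others, \cite{ADS0, AK, BFRS, BonFra, BonRos}.

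The problem considered here is
\begin{equation}
\label{e:cost}
\min_{\omega}\ \int_0^T L(\psi_t)\,\di t+\int_0^T\!\!\int_{\R^d}\phi(\omega(t,x))\,\di\psi_t(x)\,\di t ,
\end{equation}
where the control $\omega$ takes values in a compact convex set $K$ and the distribution $\psi_t$ of the agents obeys
\begin{equation}
\label{e:state}
\partial_t\psi_t+\mathrm{div}_x\big((v(x,\psi_t)+h(x,\psi_t)\,\omega(t,x))\psi_t\big)=0,\qquad \psi_0=\hat\Psi_0 .
\end{equation}
Problems of this kind arise as $\Gamma$-limits of $N$-particle problems \cite{AAMS, CLOS, FLOS}. That procedure produces a minimizer $(\Psi,w)$ in which $w$ is only known to be measurable.

The optimality conditions of \cite{ADS0, BonFra, BonRos} ask for controls that are regular in $x$, and such regularity has been obtained under a coercivity assumption \cite{LipReg}. Averboukh and Khlopin \cite{AK} avoid this requirement by performing spike variations in a Lagrangian formulation of the limit problem. A different route, introduced in \cite{BFRS} for controls acting on finitely many leaders, is to let $N\to\infty$ in the finite particle PMP. Almi, Durastanti and Solombrino \cite[Theorem~3.5]{ADS} carried this out for \eqref{e:cost}--\eqref{e:state}. They proved that the empirical measures of states and costates converge, up to a subsequence, to a solution of a Pontryagin system driven by $w$. The central difficulty is to show that the limit control, which lives on the phase space, does not depend on the costate. They deduce this from the convergence of the minimal values, hence from the $\Gamma$-convergence theorem of \cite{AAMS}.

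The purpose of this paper is to prove their theorem, under the same hypotheses, from the classical PMP, Gr\"onwall's inequality and compactness alone. The proof rests on two observations. First, since $\phi$ is strictly convex, the maximality condition makes each optimal control a continuous function of the agent's state and costate and of the empirical measure, and this function does not depend on $N$ (Lemma~\ref{l:closed}). The Pontryagin system is then a closed ODE, which passes to the limit curve by curve. Second, two optimal agents cannot meet in the limit with different controls. Otherwise one could exchange their futures, which leaves the empirical measure unchanged, and average the control of one of them over a time of order $\tau$. This saves an amount of order $\tau$ and costs only $O(\tau^2)$ (Lemma~\ref{l:exchange}).

Both ideas have a history. Eliminating the control by strict convexity is classical, and the uniqueness of the maximizer is noted in the mean field setting in \cite{BFRS}. The exchange argument adapts Mather's crossing lemma \cite{Mather}, known in optimal transport as the Monge--Mather shortening principle (see \cite{BB} and \cite[Chapter~8]{Villani}, and \cite{CM} for a graph theorem for control systems). Our competitor, unlike Mather's, is not required to rejoin the original trajectories, which may be impossible when $h$ vanishes or $K$ has empty interior. The resulting error spreads to all the agents, and we estimate it uniformly in $N$. We also use measures on a space of curves, as is customary in this subject \cite{AGS, CLOS, FLOS}.

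Besides the theorem of \cite{ADS} (Theorem~\ref{t:main} below), the argument yields that $w$ has a representative which is continuous on $\{(t,x):t>0,\ x\in\supp\Psi_t\}$ (Proposition~\ref{p:cont}). As explained in Section~\ref{s:general}, it also applies when $h$ is matrix-valued.

\section{Preliminaries and notation}
\label{s:prelim}

We write $B_R$ for the closed ball of radius $R$ about the origin of $\R^d$. Points of $\R^{2d}$ are denoted by $z=(x,r)$, and $\pi^1(x,r):=x$. For a metric space $X$, the symbols $\cP(X)$, $\cP_1(X)$ and $\cP_c(X)$ stand for the Borel probability measures, those with finite first moment, and those with compact support. The last two spaces carry the Wasserstein distance $W_1$. A curve of measures $(\mu_t)_{t\in[0,T]}$ is identified with the measure $\mu=\mu_t\otimes\di t$ on $[0,T]\times X$. For $\bx\in(\R^d)^N$ we set $\psi^{\bx}:=\frac1N\sum_k\delta_{x_k}$. Coupling $x_k$ with $y_k$ gives
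\begin{equation}
\label{e:W1}
N\,W_1(\psi^{\bx},\psi^{\by})\le\sum_{k=1}^N|x_k-y_k| .
\end{equation}

Let $X$ and $Y$ be compact metric spaces. We use three standard facts (see \cite[Section~5.1 and Proposition~7.1.5]{AGS}).
\begin{itemize}
\item[(P1)] The space $(\cP(X),W_1)$ is compact, and $W_1$ metrizes narrow convergence.
\item[(P2)] If $g$ is continuous on $Y\times X$, then $(y,\mu)\mapsto\int_X g(y,x)\,\di\mu(x)$ is continuous on $Y\times\cP(X)$.
\item[(P3)] If $\mu^N\to\mu$ in $\cP(X)$, each point of $\supp\mu$ is the limit of a sequence of points $x^N\in\supp\mu^N$.
\end{itemize}

The notion of differentiability is that of \cite[Definition~2.1]{ADS}.

\begin{definition}
\label{d:diff}
A map $A\colon\cP_1(\R^d)\to\R^m$ is locally differentiable at $\mu\in\cP_c(\R^d)$ if there is $\nabla_\psi A(\mu)\in L^2_\mu(\R^d;\R^{m\times d})$ with the following property. For all $R>0$, all probability measures $\mu'$ supported in $\supp\mu+B_R$, and all couplings $\sigma$ of $\mu$ and $\mu'$,
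\[
A(\mu')-A(\mu)=\int\nabla_\psi A(\mu)(x)[x'-x]\,\di\sigma(x,x')+o_R\bigg(\Big(\int|x'-x|^2\,\di\sigma(x,x')\Big)^{1/2}\bigg).
\]
\end{definition}

Taking $\mu=\psi^{\bx}$, $\mu'=\psi^{\by}$ and $\sigma=\frac1N\sum_k\delta_{(x_k,y_k)}$, we see that $\bx\mapsto A(\psi^{\bx})$ is differentiable in the usual sense, with
\begin{equation}
\label{e:chain}
\nabla_{x_i}\big[A(\psi^{\bx})\big]=\tfrac1N\,\nabla_\psi A(\psi^{\bx})(x_i).
\end{equation}

The only result from control theory used in the proof is the free endpoint PMP.

\begin{theorem}[{\cite[Theorem~22.2 and Corollary~22.3]{Clarke}}]
\label{t:PMP}
Let $\mathcal U\subset\R^m$ be compact. Let $f\colon\R^n\times\mathcal U\to\R^n$ and $\ell\colon\R^n\times\mathcal U\to\R$ be continuous, with jointly continuous differentials in the first variable. Suppose that $(x,u)$ minimizes $\int_0^T\ell(x,u)\,\di t$ among the solutions of $\dot x=f(x,u)$ with prescribed $x(0)$ and measurable $u\colon[0,T]\to\mathcal U$. Then there is an absolutely continuous curve $p$ with $p(T)=0$ such that, for a.e.\ $t$,
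\[
\dot p=-\nabla_x\big(\langle p,f(x,u)\rangle-\ell(x,u)\big),\qquad u\in\argmax_{u'\in\mathcal U}\big\{\langle p,f(x,u')\rangle-\ell(x,u')\big\}.
\]
\end{theorem}

\section{Assumptions and main results}
\label{s:main}

We fix $T>0$ and work under the hypotheses of \cite[Section~3]{ADS}, collectively called $\mathbf{(H)}$.

\begin{tcolorbox}
$\mathbf{(HI)}$ The set $K\subset\R^d$ is compact and convex and contains $0$. The initial positions $\bx_0^N\in(\R^d)^N$ lie in $\supp\hat\Psi_0+B_1$, where $\hat\Psi_0\in\cP_c(\R^d)$, and their empirical measures converge weakly* to $\hat\Psi_0$.
\end{tcolorbox}

\begin{tcolorbox}
$\mathbf{(H}v\mathbf{)}$ The field $v\colon\R^d\times\cP_1(\R^d)\to\R^d$ is Lipschitz on $B_R\times\cP(B_R)$ for each $R>0$, and $|v(x,\psi)|\le M_v\big(1+|x|+\int|x'|\,\di\psi(x')\big)$. It is differentiable in $x$ and locally differentiable in $\psi$. The differential $\nabla_xv(x,\psi)$ is continuous on $\R^d\times\cP_1(\R^d)$, and $\nabla_\psi v(x,\psi)(\tilde x)$ is continuous on $\R^d\times\cP_c(\R^d)\times\R^d$.
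\end{tcolorbox}

\begin{tcolorbox}
$\mathbf{(H}h\mathbf{)}$ The function $h\colon\R^d\times\cP_1(\R^d)\to\R$ is bounded, and has the same Lipschitz and differentiability properties as $v$.
\end{tcolorbox}

\begin{tcolorbox}
$\mathbf{(H}L\mathbf{)}$ The cost $L\colon\cP_1(\R^d)\to[0,+\infty)$ is Lipschitz on $\cP(B_R)$ for each $R>0$ and locally differentiable, and $\nabla_\psi L(\psi)(\tilde x)$ is continuous on $\cP_c(\R^d)\times\R^d$.
\end{tcolorbox}

\begin{tcolorbox}
$\mathbf{(H}\phi\mathbf{)}$ The cost $\phi\colon\R^d\to[0,+\infty)$ is strictly convex (hence continuous), and $\phi(0)=0$.
\end{tcolorbox}

Put $f(x,\psi,u):=v(x,\psi)+h(x,\psi)u$. The $N$-particle problem is
\begin{equation}
\label{e:costN}
\min_{\bu\in L^1([0,T];K^N)}\ \int_0^T\Big(L(\psi^{\bx(t)})+\frac1N\sum_{i=1}^N\phi(u_i(t))\Big)\di t ,
\end{equation}
subject to
\begin{equation}
\label{e:stateN}
\dot x_i=f(x_i,\psi^{\bx},u_i),\qquad x_i(0)=x^N_{0,i},\qquad i=1,\dots,N.
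\end{equation}
By \eqref{e:W1} and $\mathbf{(H)}$, the right-hand side of \eqref{e:stateN} is locally Lipschitz in $\bx$ and grows at most linearly, so every control has a unique trajectory. From now on $(\bx^N,\bu^N)$ is an optimal pair for each $N$, and
\[
\Psi^N_t:=\frac1N\sum_{i=1}^N\delta_{x^N_i(t)},\qquad \mu^N_t:=\frac1N\sum_{i=1}^Nu_i^N(t)\,\delta_{x^N_i(t)} .
\]
We consider any $\Psi\in C([0,T];\cP_1(\R^d))$ and $w\in L^1_\Psi([0,T]\times\R^d;K)$ such that, along a subsequence,
\begin{equation}
\label{e:limit}
\Psi^N\to\Psi\ \text{ in }C([0,T];\cP_1(\R^d)),\qquad \mu^N\stackrel{*}{\rightharpoonup}w\Psi\ \text{ as measures on }[0,T]\times\R^d .
\end{equation}
This is how the pair $(\Psi,w)$ in \cite[Theorem~3.5]{ADS} is defined. It solves \eqref{e:cost}--\eqref{e:state} by \cite[Corollary~1]{AAMS}, but our proof uses nothing about it except \eqref{e:limit}.

To introduce the costates, define for $z=(x,r)$ the Hamiltonian of a single agent,
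\[
H(z,\psi,u):=\langle r,f(x,\psi,u)\rangle-\phi(u).
\]
Its gradients are
\begin{align*}
\nabla_xH(z,\psi,u)&=\nabla_x^Tv(x,\psi)[r]+\nabla_xh(x,\psi)\langle r,u\rangle,\\
\nabla_\psi H(z,\psi,u)(y)&=\nabla_\psi^Tv(x,\psi)(y)[r]+\nabla_\psi h(x,\psi)(y)\langle r,u\rangle .
\end{align*}
By \eqref{e:chain} and $\mathbf{(H)}$, the maps $(x,\bx)\mapsto v(x,\psi^{\bx})$, $h(x,\psi^{\bx})$, $L(\psi^{\bx})$ have continuous partial differentials and are therefore of class $C^1$. Thus Theorem~\ref{t:PMP} applies to \eqref{e:costN}--\eqref{e:stateN}. Set $r_i^N:=Np_i$ and $z_i^N:=(x_i^N,r_i^N)$. The function to be maximized is $\frac1N\sum_kH(z_k^N,\Psi^N_t,u_k)-L(\Psi^N_t)$, in which the controls are decoupled. Hence, by \eqref{e:chain}, $r_i^N(T)=0$ and for a.e.\ $t$
\begin{gather}
\label{e:adj}
\dot r_i^N=\nabla_\psi L(\Psi^N_t)(x_i^N)-\nabla_xH(z_i^N,\Psi^N_t,u_i^N)-\frac1N\sum_{k=1}^N\nabla_\psi H(z_k^N,\Psi^N_t,u_k^N)(x_i^N),\\
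\label{e:maxN}
u_i^N(t)\in\argmax_{u\in K}H(z_i^N(t),\Psi^N_t,u).
\end{gather}
The system \eqref{e:adj} is affine in the costates and determines them uniquely, so they are the rescaled costates of \cite{ADS}. We set
\[
\nu^N_t:=\frac1N\sum_{i=1}^N\delta_{z_i^N(t)},\qquad \rho^N_t:=\frac1N\sum_{i=1}^Nu_i^N(t)\,\delta_{z_i^N(t)} .
\]

Finally, let $\nu\in\cP_c(\R^{2d})$ and $\psi:=\pi^1_\#\nu$. For a Borel map $\omega\colon\R^{2d}\to K$ we define
\begin{align}
\label{e:Gamma}
\Gamma[\nu,\omega](z)&:=\begin{pmatrix} f(x,\psi,\omega(z))\\[1mm]
\displaystyle\nabla_\psi L(\psi)(x)-\nabla_xH(z,\psi,\omega(z))-\int\nabla_\psi H(\tilde z,\psi,\omega(\tilde z))(x)\,\di\nu(\tilde z)\end{pmatrix},\\
\cH(\nu,\omega)&:=\int H(z,\psi,\omega(z))\,\di\nu(z)-L(\psi).\nonumber
\end{align}
A function of $x$ is regarded as a function of $z=(x,r)$. For such $\omega$, these are the field $(\Gamma_1,\Gamma_2)$ and the Hamiltonian of \cite[Theorem~3.5]{ADS}, which we can now state.

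\begin{theorem}
\label{t:main}
Assume $\mathbf{(H)}$, and let $(\Psi,w)$ satisfy \eqref{e:limit}. There is $\nu\in\mathrm{Lip}([0,T];\cP_c(\R^{2d}))$ such that, along a further subsequence,
\begin{itemize}
\item[$(a)$] $\nu^N\to\nu$ in $C([0,T];\cP_1(\R^{2d}))$;
\item[$(b)$] $\rho^N\to w\nu$ narrowly, as $\R^d$-valued measures on $[0,T]\times\R^{2d}$.
\end{itemize}
The curve $\nu$ is a distributional solution of
\begin{equation}
\label{e:system}
\begin{cases}
\partial_t\nu_t+\mathrm{div}_{(x,r)}\big(\Gamma[\nu_t,w(t,\cdot)]\,\nu_t\big)=0&\text{in }[0,T),\\
\pi^1_\#\nu_t=\Psi_t&\text{for all }t\in[0,T],\\
\nu_T=\Psi_T\otimes\delta_0,
\end{cases}
\end{equation}
and
\begin{equation}
\label{e:max}
w(t,\cdot)\in\argmax_{\omega\in L^1_{\Psi_t}(\R^d;K)}\cH(\nu_t,\omega)\qquad\text{for a.e.\ }t\in[0,T].
\end{equation}
\end{theorem}

The same proof gives the following addition.

\begin{proposition}
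\label{p:cont}
In Theorem~\ref{t:main}, $w$ agrees $\Psi$-a.e.\ with a function $\bar w$ that is continuous on $\Sigma:=\{(t,x):t\in(0,T],\ x\in\supp\Psi_t\}$. For every $t\in(0,T]$ and every $z=(x,r)\in\supp\nu_t$, the vector $\bar w(t,x)$ is the unique maximizer of $H(z,\Psi_t,\cdot)$ on $K$.
\end{proposition}

\subsection{Comparison with the original proof}
\label{s:compar}

In \cite[Section~4]{ADS}, the measures $\nu^N$ and $\rho^N$ are treated as separate unknowns. After the a priori bounds, which we obtain in the same way, three tasks remain there.
\begin{itemize}
\item[(i)] The limit of $\rho^N$ is identified by a semicontinuity theorem for functionals on measures \cite{FLOS}, disintegration, Jensen's inequality, and the convergence of the minimal values. The last of these rests on the superposition principle and on the construction of recovery sequences \cite{AAMS}.
\item[(ii)] The weak formulation is passed to the limit term by term, with a density argument for the products $\rho_t^N\otimes\nu_t^N$.
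\item[(iii)] Condition \eqref{e:max} is obtained by localizing the convergence of the costs in time, testing with Lipschitz controls, passing to Lebesgue points, and approximating.
\end{itemize}
Here all of (i) is replaced by one competitor and one Gr\"onwall estimate. Task (ii) reduces to the chain rule along a curve, and (iii) to the integration of a pointwise inequality.

\section{Proof of the results}
\label{s:proofs}

Throughout, $\mathbf{(H)}$ is in force and $C$ denotes a constant that depends only on $T$ and on the data in $\mathbf{(H)}$. In particular, $C$ does not depend on $N$. The first lemma closes the Pontryagin system.

\begin{lemma}
\label{l:closed}
There are constants $R,R',\Lambda$, independent of $N$, with the following properties.
\begin{itemize}
\item[$(a)$] For every control, the solution of \eqref{e:stateN} satisfies $|x_i(t)|\le R$. The curves $z_i^N$ are $\Lambda$-Lipschitz and take values in $B:=B_R\times B_{R'}$.
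\item[$(b)$] For $(z,\nu)\in B\times\cP(B)$, the function $H(z,\pi^1_\#\nu,\cdot)$ has a unique maximizer $U(z,\nu)$ on $K$. The maps $U$ and $F(z,\nu):=\Gamma[\nu,U(\cdot,\nu)](z)$ are continuous on $B\times\cP(B)$, and for a.e.\ $t$
\begin{equation}
\label{e:closed}
u_i^N(t)=U(z_i^N(t),\nu^N_t),\qquad \dot z_i^N(t)=F(z_i^N(t),\nu^N_t).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ For every control we have $|\dot x_i|\le C(1+\max_k|x_k|)$, so $\mathbf{(HI)}$ and Gr\"onwall's inequality give $R$. The differentials of $v$, $h$ and $L$ are continuous, hence bounded when the space variables range in $B_R$ and $\psi$ in the compact set $\cP(B_R)$. Then \eqref{e:adj} gives $|\dot r_i^N|\le C(1+\max_k|r_k^N|)$. Since $r_k^N(T)=0$, Gr\"onwall's inequality gives $R'$. The same two differential inequalities now give $\Lambda$.

$(b)$ The function $H(z,\pi^1_\#\nu,\cdot)$ is continuous and strictly concave on the compact convex set $K$, so it has a unique maximizer. If $(z_n,\nu_n)\to(z,\nu)$, then by continuity of $H$ every limit point of $U(z_n,\nu_n)\in K$ maximizes $H(z,\pi^1_\#\nu,\cdot)$, and therefore equals $U(z,\nu)$. Thus $U$ is continuous, and so is $F$, by \eqref{e:Gamma} and (P2). The first identity in \eqref{e:closed} is \eqref{e:maxN}. Inserting it into \eqref{e:stateN} and \eqref{e:adj} gives the second.
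\end{proof}

We modify the controls on a null set so that the first identity in \eqref{e:closed} holds for all $t$. The second lemma is the exchange argument.

\begin{lemma}
\label{l:exchange}
Let $i,j\in\{1,\dots,N\}$ and $I=[s-\tau,s+\tau]\subset[0,T]$ with $\tau>0$. Let $a(t):=u_i^N(t)$ for $t\le s$ and $a(t):=u_j^N(t)$ for $t>s$. Then
\begin{equation}
\label{e:exchange}
\int_I\phi(a)\,\di t-2\tau\,\phi\Big(\frac1{2\tau}\int_Ia\,\di t\Big)\le C\big(\tau^2+|x_i^N(s)-x_j^N(s)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta:=|x_i^N(s)-x_j^N(s)|$ and $m:=\frac1{2\tau}\int_Ia\,\di t\in K$. Let $(\xi_k,a_k)_k$ be obtained from $(x_k^N,u_k^N)_k$ by exchanging the labels $i$ and $j$ for $t>s$. Then $a_i=a$, the empirical measure of the points $\xi_k(t)$ is still $\Psi^N_t$, and $\sum_k\phi(a_k)=\sum_k\phi(u^N_k)$. Moreover,
\begin{equation}
\label{e:xi}
\xi_k(t)=x^N_{0,k}+\int_0^tf(\xi_k,\Psi^N_\theta,a_k)\,\di\theta+J_k\mathbf 1_{\{t>s\}},
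\end{equation}
where $J_i=-J_j=x_j^N(s)-x_i^N(s)$ and the other jumps $J_k$ vanish.

Let $(b_k)_k$ be the control obtained from $(a_k)_k$ by replacing $a_i$ with $m$ on $I$. Let $\by$ be its trajectory in \eqref{e:stateN}, and set $D(t):=\sum_k|y_k(t)-\xi_k(t)|$. All the points $y_k(t)$ and $\xi_k(t)$ lie in $B_R$, and $N\,W_1(\psi^{\by(t)},\Psi^N_t)\le D(t)$ by \eqref{e:W1}. The optimality of $\bu^N$ and the Lipschitz continuity of $L$ give
\begin{equation}
\label{e:opt}
\int_I\big(\phi(a)-\phi(m)\big)\di t\le N\int_0^T\big(L(\psi^{\by(t)})-L(\Psi^N_t)\big)\di t\le C\int_0^TD\,\di t .
\end{equation}
To estimate $D$, subtract \eqref{e:xi} from the equation for $y_k$:
\begin{align*}
y_k(t)-\xi_k(t)={}&\int_0^t\big(f(y_k,\psi^{\by(\theta)},b_k)-f(\xi_k,\Psi^N_\theta,b_k)\big)\di\theta\\
&+\int_0^th(\xi_k,\Psi^N_\theta)(b_k-a_k)\,\di\theta-J_k\mathbf 1_{\{t>s\}} .
\end{align*}
The map $f$ is Lipschitz on $B_R\times\cP(B_R)$, uniformly in $u\in K$. Summing over $k$, we get
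\[
D(t)\le C\int_0^tD\,\di\theta+2\delta+|e(t)|,\qquad e(t):=\int_{I\cap[0,t]}h(\xi_i,\Psi^N_\theta)(m-a)\,\di\theta .
\]
Before $I$ we have $e=0$, and on $I$ we have $|e|\le C\tau$. After $I$, since $\int_I(m-a)\,\di\theta=0$, we may subtract the constant $h(x_i^N(s),\Psi^N_s)$ from $h(\xi_i,\Psi^N_\theta)$ in the definition of $e$. By Lemma~\ref{l:closed}$(a)$ the difference is at most $C(\tau+\delta)$ on $I$, so $|e|\le C\tau(\tau+\delta)$ after $I$. As $I$ has length $2\tau\le T$, it follows that $\int_0^T|e|\,\di t\le C(\tau^2+\delta)$. Gr\"onwall's inequality for $t\mapsto\int_0^tD\,\di\theta$ now yields
\[
\int_0^TD\,\di t\le C\int_0^T(2\delta+|e|)\,\di t\le C(\tau^2+\delta).
\]
Together with \eqref{e:opt}, this proves \eqref{e:exchange}.
\end{proof}

We can now let $N\to\infty$.

\begin{proof}[Proof of Theorem~\ref{t:main} and Proposition~\ref{p:cont}]
\emph{Step 1: the limit curves.} Let $\cZ$ be the space of $\Lambda$-Lipschitz curves $\gamma\colon[0,T]\to B$ with the uniform distance. It is compact by the Arzel\`a--Ascoli theorem. By (P1), the measures $\eta^N:=\frac1N\sum_i\delta_{z_i^N}\in\cP(\cZ)$ converge to some $\eta$ along a subsequence of the one in \eqref{e:limit}. Put $\ev_t(\gamma):=\gamma(t)$ and $\nu_t:=(\ev_t)_\#\eta$. Since $\nu^N_t=(\ev_t)_\#\eta^N$ and $\ev_t$ is $1$-Lipschitz,
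\[
\sup_{t}W_1(\nu^N_t,\nu_t)\le W_1(\eta^N,\eta)\to0,\qquad W_1(\nu_t,\nu_s)\le\Lambda|t-s| .
\]
This proves $(a)$ and $\nu\in\mathrm{Lip}([0,T];\cP_c(\R^{2d}))$. The identities $\pi^1_\#\nu^N_t=\Psi^N_t$ and $\nu^N_T=\Psi^N_T\otimes\delta_0$ pass to the limit and give the last two lines of \eqref{e:system}. By compactness, $\supp\nu_t=\ev_t(\supp\eta)$ and $\supp\Psi_t=\pi^1(\supp\nu_t)$.

By (P3), each $\gamma\in\supp\eta$ is the uniform limit of curves $z^N_{i_N}$. Since $U$ and $F$ are uniformly continuous, \eqref{e:closed}, with its second identity in integral form, gives
\begin{equation}
\label{e:curve}
u^N_{i_N}(t)\to U(\gamma(t),\nu_t)\ \text{ uniformly in }t,\qquad \dot\gamma(t)=F(\gamma(t),\nu_t).
\end{equation}

\emph{Step 2: the control does not depend on the costate.} Let $s\in(0,T]$ and let $z=(x,r)$ and $z'=(x,r')$ belong to $\supp\nu_s$. We claim that $\alpha:=U(z,\nu_s)$ and $\alpha':=U(z',\nu_s)$ coincide. If $s=T$, then $r=r'=0$. If $s<T$, choose $\gamma,\gamma'\in\supp\eta$ with $\gamma(s)=z$ and $\gamma'(s)=z'$, and agents with $z^N_{i_N}\to\gamma$ and $z^N_{j_N}\to\gamma'$. Then $|x^N_{i_N}(s)-x^N_{j_N}(s)|\to0$. For fixed small $\tau$, we let $N\to\infty$ in \eqref{e:exchange}, use \eqref{e:curve}, and divide by $2\tau$:
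\[
\frac1{2\tau}\int_{s-\tau}^{s+\tau}\phi(a)\,\di t-\phi\Big(\frac1{2\tau}\int_{s-\tau}^{s+\tau}a\,\di t\Big)\le C\tau,\qquad a(t):=\begin{cases}U(\gamma(t),\nu_t),&t\le s,\\ U(\gamma'(t),\nu_t),&t>s.\end{cases}
\]
The function $a$ has left limit $\alpha$ and right limit $\alpha'$ at $s$. Letting $\tau\to0$, we obtain
\[
\frac{\phi(\alpha)+\phi(\alpha')}2\le\phi\Big(\frac{\alpha+\alpha'}2\Big),
\]
and strict convexity forces $\alpha=\alpha'$.

We may therefore define $\bar w\colon\Sigma\to K$ by
\begin{equation}
\label{e:wbar}
\bar w(t,x):=U((x,r),\nu_t)\qquad\text{for }t\in(0,T]\text{ and }(x,r)\in\supp\nu_t .
\end{equation}
The set $S:=\{(t,\gamma(t)):t\in[0,T],\ \gamma\in\supp\eta\}$ is compact, and $\Sigma$ is its projection onto the variables $(t,x)$ with the slice $t=0$ removed. In particular $\Sigma$ is a Borel set. If $(t_n,x_n)\to(t,x)$ in $\Sigma$, choose $r_n$ with $(t_n,x_n,r_n)\in S$. Every limit point $r$ of $(r_n)$ satisfies $(t,x,r)\in S$, so $\bar w(t_n,x_n)\to\bar w(t,x)$. Thus $\bar w$ is continuous on $\Sigma$. We extend it by $0$ elsewhere.

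\emph{Step 3: conclusion.} Let $g\in C_b([0,T]\times\R^{2d})$. By \eqref{e:closed}, (P2), dominated convergence and \eqref{e:wbar},
\[
\int g\,\di\rho^N=\int_0^T\!\!\int g\,U(z,\nu^N_t)\,\di\nu^N_t\,\di t\ \longrightarrow\ \int_0^T\!\!\int g\,U(z,\nu_t)\,\di\nu_t\,\di t=\int g\,\bar w\,\di\nu .
\]
For $g$ independent of $r$ this says that $\mu^N\to\bar w\Psi$. Hence $\bar w=w$ holds $\Psi$-a.e.\ by \eqref{e:limit}, and so also $\nu$-a.e. This proves $(b)$ and Proposition~\ref{p:cont}. It also shows that, for a.e.\ $t$,
\begin{equation}
\label{e:wU}
w(t,x)=U(z,\nu_t)\qquad\text{for $\nu_t$-a.e.\ }z=(x,r).
\end{equation}

Fix such a $t$. By the definition of $U$, every $\omega\in L^1_{\Psi_t}(\R^d;K)$ satisfies $H(z,\Psi_t,\omega(x))\le H(z,\Psi_t,w(t,x))$ for $\nu_t$-a.e.\ $z$. Integrating with respect to $\nu_t$ gives \eqref{e:max}. Moreover, \eqref{e:wU} implies that $\Gamma[\nu_t,w(t,\cdot)]=F(\cdot,\nu_t)$ holds $\nu_t$-a.e.

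Finally, let $\zeta\in C^1([0,T]\times\R^{2d})$. We apply the chain rule to $\zeta(t,\gamma(t))$, using \eqref{e:curve}, and integrate with respect to $\eta$. For every $t\in[0,T]$ we find
\[
\int\zeta(t,\cdot)\,\di\nu_t-\int\zeta(0,\cdot)\,\di\nu_0=\int_0^t\!\!\int\Big(\partial_t\zeta+\big\langle\nabla_z\zeta,\Gamma[\nu_\theta,w(\theta,\cdot)]\big\rangle\Big)\di\nu_\theta\,\di\theta ,
\]
which is the continuity equation in \eqref{e:system}.
\end{proof}

\begin{remark}
\rm If one takes the convergence of the minimal values from \cite{AAMS} as known, as is done in \cite{ADS}, then Lemma~\ref{l:exchange} and Step~2 can be dropped from the proof of Theorem~\ref{t:main}. Indeed, the limit computed in Step~3 shows that $w$ is the conditional mean of $U(z,\nu_t)$ given $(t,x)$ under $\nu$. The same computation, with $\phi\circ U$ in place of $g\,U$, shows that the control costs converge to $\int\phi(U)\,\di\nu$. The terms containing $L$ converge by \eqref{e:limit}, so the convergence of the values gives $\int\phi(U)\,\di\nu=\int\phi(w)\,\di\nu$. The equality case of Jensen's inequality, used as in \cite[Lemma~4.3]{ADS}, then yields \eqref{e:wU}. Lemma~\ref{l:exchange} makes the proof independent of \cite{AAMS} and gives Proposition~\ref{p:cont} as well.
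\end{remark}

\section{Generalization to matrix-valued activation functions}
\label{s:general}

Suppose that $K\subset\R^m$, that $\phi$ is defined on $\R^m$, and that $h$ takes values in $\R^{d\times m}$, with $\mathbf{(H)}$ otherwise unchanged. This allows controls that act on only some components of the state, as in second order models. We keep the definitions $f=v+hu$ and $H=\langle r,f\rangle-\phi(u)$, and we let $\nabla_xH$ and $\nabla_\psi H$ be the gradients of this Hamiltonian. In Section~\ref{s:proofs} the function $h$ entered only through its boundedness and regularity and through the affine dependence of $f$ on $u$. Theorem~\ref{t:main} and Proposition~\ref{p:cont} therefore hold with the same proof, $\mu^N$ and $\rho^N$ being now $\R^m$-valued. The extension to convex state spaces outlined in \cite[Section~5]{ADS} is not part of \cite[Theorem~3.5]{ADS}, and we do not treat it here.

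\end{document}
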